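\documentclass[a4paper,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\TB}{TH}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\sos}{sos}

\begin{document}

\title{An almost polynomial gain for tensor norms and 3XOR via theta bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

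\begin{abstract}
The spectral and nuclear norms of an order-$d$ tensor with side length $n$ can be approximated in polynomial time within a factor of $n^{d/2-1}$. The published improvements of this factor are polylogarithmic. We show that the fourth theta body of the ideal of rank-one tensors approximates both norms within $n^{d/2-1-\gamma/\log\log n}$, where $\gamma>0$ is an absolute constant. The same gain holds for the best separable state problem. On the Boolean cube, the method passes the $\sqrt{\log n/n}$ threshold of Khot and Naor for linear equations modulo two in three variables. A semidefinite program of polynomial size strongly refutes every system whose optimal advantage over a random assignment is at most $n^{-1/2+\gamma/\log\log n}$. The proofs contract copies of a sixth order moment tensor along a binary tree of depth $O(\log\log n)$ and extract a genuine direction from the resulting state.
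\end{abstract}

\maketitle

\section{Introduction and Motivation}

The spectral norm and the nuclear norm of a matrix can be read off its singular value decomposition. For tensors of order three or higher, both are NP-hard to compute \cite{HL,FL}. They nevertheless govern best rank-one approximation, polynomial optimization on the sphere and optimization over separable quantum states. It is therefore a basic question how well they can be approximated in polynomial time.

Rauhut and Stojanac \cite{RS} proposed to relax the tensor nuclear norm by means of theta bodies. They describe the rank-one tensors of unit norm by the second order minors of the matricizations, and they use sums of squares modulo this ideal to define the $\theta_k$-norms. These norms equal the nuclear norm for matrices and converge to it for tensors as $k\to\infty$. The aim in \cite{RS} is low rank recovery, and the worst-case quality of a fixed level is not considered there.

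Here we apply this construction to the approximation problem. We prove that level four improves the known ratios by a factor $n^{\gamma/\log\log n}$, which exceeds $\exp((\log n)^{\alpha})$ for every $\alpha<1$ and large $n$. The argument also applies to Boolean variables.

\subsection{Approximation of tensor norms}

The spectral norm of a tensor $T\in\R^{n\times\cdots\times n}$ of order $d$ is
\[
\|T\|_\sigma=\max\{\ip{T}{z^1\otimes\cdots\otimes z^d}:\ |z^1|=\dots=|z^d|=1\},
\]
and the nuclear norm $\|\cdot\|_*$ is its dual. He, Li and Zhang \cite{HLZ} approximate $\|T\|_\sigma$ within $n^{d/2-1}$. So \cite{So} improved this to $O_d((n/\log n)^{d/2-1})$, and the same ratio for the nuclear norm is obtained in \cite{HHJL}. For the sum of squares hierarchy of degree $q$, the known ratio is $O_d((n/q)^{d/2-1})$ \cite{BGGLT}, see also \cite{HKPT,JWX}. At a fixed level this gains only a constant. Moreover, the diameter estimation method behind \cite{So} cannot gain more than polylogarithmic factors for $d=3$ \cite{BGGLT}.

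Polynomially better ratios are known for special classes, such as forms with nonnegative coefficients \cite{BGGLT} and $2\to q$ norms \cite{HT}. The known integrality gaps come from random tensors and are of order $n^{d/4-1/2}$ \cite{BGL}. These results leave open whether $n^{d/2-1}$ is the truth for general tensors up to logarithms. Our first theorem shows that it is not.

\begin{theorem}\label{thm:main}
There are absolute constants $\gamma>0$ and $n_0$ such that, for all $d\ge3$, $n\ge n_0$ and all tensors $X,T\in\R^{n\times\cdots\times n}$ of order $d$,
\begin{align*}
\|X\|_{\theta_4}&\le\|X\|_*\le n^{d/2-1-\gamma/\log\log n}\,\|X\|_{\theta_4},\\
\|T\|_\sigma&\le\max_{\|Z\|_{\theta_4}\le1}\ip TZ\le n^{d/2-1-\gamma/\log\log n}\,\|T\|_\sigma .
\end{align*}
\end{theorem}

\subsection{Linear equations modulo two}

A weighted system of equations $a_ib_jc_k=\pm1$ in variables $a,b,c\in\{\pm1\}^n$ (3XOR) corresponds to a tensor $T$ with $\sum|T_{ijk}|=1$. An assignment satisfies the fraction $\frac12+\frac12T(a,b,c)$ of the equations. Let $\opt(T)$ be the maximum of $T(a,b,c)$. The problem of approximating this advantage goes back to H\aa stad and Venkatesh \cite{HV}. Khot and Naor \cite{KN} achieve the ratio $O(\sqrt{n/\log n})$, and a certifying algorithm with this ratio is given in \cite{HKPT}. These guarantees separate almost satisfiable systems only from those with $\opt(T)=O(\sqrt{\log n/n})$.

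Let $\sos(T)\ge\opt(T)$ be the maximum of $\cL(T(a,b,c))$ over all linear functionals $\cL$ on polynomials of degree at most $16$ on the cube which satisfy $\cL(1)=1$ and $\cL(p^2)\ge0$ for $\deg p\le8$.

\begin{theorem}\label{thm:cube}
There are absolute constants $\gamma>0$ and $n_0$ such that, for $n\ge n_0$ and every $T\in\R^{n\times n\times n}$ with $\sum|T_{ijk}|=1$,
\[
\opt(T)\le n^{-1/2+\gamma/\log\log n}\quad\Longrightarrow\quad \sos(T)\le n^{-\gamma/\log\log n}.
\]
\end{theorem}

No randomness is assumed, neither in the signs nor in the pattern of the equations.

\subsection{The method}

Suppose that the relaxation is almost as bad as the classical bound allows. We then obtain pseudo-moments which are as large as the moments of the uniform distribution on $n$ orthonormal vectors, although no reweighting of low degree reveals a distinguished direction. We show that this is impossible.

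The sixth moment tensor defines an approximate copying map. Modulo the minors, its factors can be regrouped freely, and positivity bounds the nuclear norm of each regrouping. It follows that $\ell$ rounds of copying increase the entropy of a pair of copies only linearly in $\ell$. After $O(\log\log n)$ rounds there are enough copies for empirical averages to concentrate. Blocks of copies can then be copied almost without loss, until there are enough of them for tomography. This reveals a direction.

Several ingredients are adapted from elsewhere. The regrouping is an analogue of path counting in the Balog--Szemer\'edi--Gowers theorem \cite{Go}, and the sampling step is inspired by \cite{CS}. Blocks are copied with the transpose channel of Petz \cite{Pe}. Iterating such channels to produce symmetric extensions appears in \cite{LW}, and the tensorization of the correlation operator appears in \cite{Be}. The last step follows the second moment method on trees \cite{KS} and the quantum de Finetti theorem \cite{CKMR}. We prove all of these steps in the form needed.

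\subsection{Some notation}

We write $|x|$ for the Euclidean norm. For a matrix, $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ are the operator, Frobenius and nuclear norms, and $\preceq$ is the semidefinite order. Tensors are identified with multilinear forms, so that $T(\cdot,b,c)$ is a vector. When a parameter $K\ge2$ is fixed, $\alpha\lesssim\beta$ means $\alpha\le K^{C}\beta$ with an absolute constant $C$. Throughout, $n$ exceeds a sufficiently large absolute constant.

\subsection{Structure of the paper}

Section~\ref{sec:theta} reviews theta bodies and positive functionals. Section~\ref{sec:matrix} records what we need from the matrix case. Section~\ref{sec:states} contains a lemma on symmetric states, which is used in Section~\ref{sec:moments} to prove the central moment inequality. Theorems~\ref{thm:main} and \ref{thm:cube} are deduced in Sections~\ref{sec:sphere} and \ref{sec:cube}. Section~\ref{sec:complexity} discusses the resulting algorithms and their limitations. Appendix~\ref{app} explains the terminology of states and channels.

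\section{Theta bodies}\label{sec:theta}

Let $J_d\subset\R[X]$ be the ideal generated by $\|X\|_F^2-1$ and the second order minors of all matricizations of $X$. By \cite{GPT}, the theta body $\TB_k(J_d)$ is the closure of the set of tensors $L(X)$. Here $L$ runs through the linear functionals on polynomials of degree at most $2k$ which vanish on the elements of $J_d$ and satisfy $L(1)=1$ and $L(p^2)\ge0$ for $\deg p\le k$. This body contains the nuclear norm ball, and it is the unit ball of the $\theta_k$-norm \cite{RS}.

We use positivity through three forms of the Cauchy--Schwarz inequality.

\begin{lemma}\label{lem:cs}
Let $\cL$ be nonnegative on the squares from a linear space of polynomials, and let $p,q$ be vectors with entries in this space. Then $M=\cL(pq^T)$ satisfies
\begin{gather*}
\|M\|^2\le\|\cL(pp^T)\|\,\|\cL(qq^T)\|,\qquad \|M\|_F^2\le\|\cL(pp^T)\|\,\cL(|q|^2),\\
\|M\|_*^2\le\cL(|p|^2)\,\cL(|q|^2).
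\end{gather*}
\end{lemma}

\begin{proof}
Factoring the joint Gram matrix gives $\cL(pp^T)=PP^T$, $\cL(qq^T)=QQ^T$ and $M=PQ^T$. The claims are the standard norm inequalities for a product.
\end{proof}

We denote by $\cL^{\otimes r}$ the product functional on $r$ independent sets of variables. Its Gram matrix is the Kronecker power of that of $\cL$. It is therefore nonnegative on the square of any polynomial which obeys the degree bound in each set separately.

\begin{definition}
A \emph{ball functional} is a linear functional $\cL$ on polynomials of degree at most $8$ in $x\in\R^N$ such that $\cL(1)=1$,
\[
\cL(p^2)\ge0\quad(\deg p\le4),\qquad \cL\big(p^2(1-|x|^2)\big)\ge0\quad(\deg p\le3).
\]
Its moment matrices are $M_j=\cL\big(x^{\otimes j}(x^{\otimes j})^T\big)$ for $1\le j\le4$.
\end{definition}

\begin{lemma}\label{lem:ball}
For a ball functional, $\tr M_j\le1$ and $\|M_j\|\le\|M_1\|$. Consequently,
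\[
\cL^{\otimes2}\big(\ip x{x'}^{2j}\big)=\|M_j\|_F^2\le\|M_1\|.
\]
\end{lemma}

\begin{proof}
We have $\tr M_j=\cL(|x|^{2j})\le1$. A form of degree $j$ can be written as $\ip{x^{\otimes(j-1)}}{Ax}$, where $A$ is an unfolding of its coefficient tensor. By Lagrange's identity,
\[
\cL\big(\ip{x^{\otimes(j-1)}}{Ax}^2\big)\le\cL\big(|x|^{2j-2}|Ax|^2\big)\le\cL(|Ax|^2)\le\|M_1\|\,\|A\|_F^2.\qedhere
\]
\end{proof}

\begin{definition}
A \emph{pair functional} is a linear functional $\cL$ on polynomials of bidegree at most $(8,8)$ in $(b,c)\in\R^n\times\R^n$ which satisfies $\cL(1)=1$, is nonnegative on squares, and vanishes on multiples of $|b|^2-1$ and of $|c|^2-1$.
\end{definition}

\section{The matrix case}\label{sec:matrix}

Once one argument of a trilinear form is fixed, the relaxation loses nothing. The next lemma is a quadratic version of the exactness of the matrix theta bodies proved in \cite{RS}.

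\begin{lemma}\label{lem:matrix}
Let $\cL$ be a pair functional and let $g$ have bidegree at most $(2,2)$. Then $\cL(g^2\ip b{Ac}^2)\le\|A\|^2\cL(g^2)$ for every $A\in\R^{n\times n}$.
\end{lemma}

\begin{proof}
Assume $\|A\|=1$ and multiply the following sum of squares by $g^2$:
\[
|b|^2|c|^2-\ip b{Ac}^2=\sum_{i<j}\big(b_i(Ac)_j-b_j(Ac)_i\big)^2+|b|^2\ip c{(I-A^TA)c}.\qedhere
\]
\end{proof}

On the cube we use Grothendieck's inequality, with its constant bounded by $2$, see \cite{Pi}. Let $\|A\|_{\infty\to1}$ be the maximum of $\ip b{Ac}$ over $b,c\in[-1,1]^n$. Then for all vectors $\phi_j,\psi_k$ in a real Hilbert space,
\begin{equation}\label{eq:groth}
\sum_{j,k}A_{jk}\ip{\phi_j}{\psi_k}\le2\|A\|_{\infty\to1}\max_j|\phi_j|\max_k|\psi_k|.
\end{equation}

\begin{lemma}\label{lem:matrixcube}
Let $\cL$ be feasible in the definition of $\sos(T)$ and let $g(b,c)$ have bidegree at most $(2,2)$. Then $\cL(g^2\ip b{Ac}^2)\le4\|A\|_{\infty\to1}^2\cL(g^2)$.
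\end{lemma}

\begin{proof}
Put $q=\ip b{Ac}$. Since $b_j^2=c_k^2=1$, inequality \eqref{eq:groth} gives
\[
\cL(g^2q^2)=\sum_{j,k}A_{jk}\,\cL\big((gb_j)(gqc_k)\big)\le2\|A\|_{\infty\to1}\,\cL(g^2)^{1/2}\cL(g^2q^2)^{1/2}.\qedhere
\]
\end{proof}

\section{Measuring a symmetric state}\label{sec:states}

Fix the parameters
\[
\nu=\lceil1000\ln n\rceil,\qquad\eta=\frac1{8\nu},\qquad m=\lceil6\eta^{-2}\ln n\rceil=O(\log^3n).
\]
Let $H$ be a Euclidean space with $\dim H\le n^4$. Let $\rho$ be a real, permutation invariant state on $H^{\otimes3m}$ with one-site marginal $\sigma$, and let $Q$ be a real orthogonal projection on $H\otimes H$. In the product $\rho\otimes\rho$, let $Q_i$ denote $Q$ acting on the $i$-th sites of the two factors. The $Q_i$ commute. We put $\bar Q=\frac1m\sum_{i\le m}Q_i$ and write $P(\vartheta)$ for the probability that $\bar Q\ge\vartheta$ in the state $\rho\otimes\rho$.

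The following lemma says that if two independent copies of $\rho$ have a reasonable chance of passing many of these tests, then measuring one copy reveals much about its first site.

\begin{lemma}\label{lem:measure}
Suppose that both partial traces of $Q$ have operator norm at most $\lambda$, and that $P(1/4)\ge n^{-2}$. Then there is a measurement of the sites $2,\dots,3m$ whose conditional states $\beta_j$ on site $1$ satisfy
\[
P(1/4)\le64\,n^{1/4}\lambda^2\Big(\|\sigma\|+\frac1n\Big)\sum_j\|\beta_j\|.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a copying channel.} Split the sites into three consecutive blocks of length $m$, numbered $0,1,2$. Let $\tau$ be the marginal on one block and $\rho_{01}$ the marginal on two. Every block is supported on the range $W$ of $\tau$, so we may compress all operators on a block to $W$. On the real matrices acting on $W$ define the inner product $(Y,Z)=\tr(\tau^{1/2}Y^T\tau^{1/2}Z)$. Computing in an eigenbasis of $\tau$ gives
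\begin{equation}\label{eq:kms}
(Z,Z)\le\tfrac12\tr\big(\tau(Z^TZ+ZZ^T)\big).
\end{equation}
Write $\rho=\sum_kr_kr_k^T$ and reshape $r_k$ into a matrix $R_k$ whose rows are indexed by block $0$. Then $\sum_kR_kR_k^T=\tau$, so that
\[
\cE(Z)=\sum_k\tau^{-1/2}R_kZR_k^T\tau^{-1/2}
\]
is the adjoint of a channel $\cE^*$ from $W$ to $W\otimes W$. It satisfies $(Y,\cE(Z))=\tr(\rho\,(Y\otimes Z))$. Taking $Y=I$ shows that $\cE^*(\tau)=\rho_{01}$. Put $\cT Z=\cE(Z\otimes I)=\cE(I\otimes Z)$. Then
\begin{equation}\label{eq:T}
(Y,\cT Z)=\tr\big(\rho_{01}(Y\otimes Z)\big).
\end{equation}
Hence $\cT$ is self-adjoint. It does not increase the operator norm, so its eigenvalues lie in $[-1,1]$.

Choose an even integer $t$ with $17\log_2n+1\le t\le18\log_2n$. Starting from $\rho_{01}$, apply $\cE^*$ to block $1$, then to both of its outputs, and so on for $t-1$ generations. This produces $s=2^{t-1}\ge n^{17}$ blocks, whose first sites we call terminals. The joint state $\chi$ of site $1$ and a terminal is the same for all terminals, since for one-site matrices $Y,Z$,
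\begin{equation}\label{eq:chi}
\tr\big(\chi\,(Y\otimes Z)\big)=(Y,\cT^tZ).
\end{equation}
We estimate $\|\chi\|_F$ from both sides.

\emph{Step 2: the upper bound.} Every block in the tree has marginal $\tau$. Thus, for a real one-site matrix $Z$, the expectation of $Z\otimes Z$ on two distinct terminals equals $(\cT^kZ,\cT^{k+1}Z)$ for some $k\ge0$. By \eqref{eq:kms}, its modulus is at most $\|\sigma\|\,\|Z\|_F^2$. The same bound holds for Hermitian $Z=Z'+iZ''$, because the expectation is then real and equals that of $Z'\otimes Z'-Z''\otimes Z''$.

Let $Z_1,\dots,Z_D$ be a Frobenius orthonormal basis of the Hermitian one-site matrices, so that $D\le n^8$. At each terminal choose $k\le D$ uniformly and independently, measure $Z_k$ with outcome $\mu\in[-1,1]$, and record $D\mu Z_k$. For a joint outcome $j$, let $\widehat Z_j$ be the average of the $s$ records. Let $\beta_j$ be the conditional state of site $1$ and $p_j=\tr\beta_j$. The whole procedure is a measurement of block $1$.

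The records are unbiased, which means that $\chi=\sum_j\beta_j\otimes\widehat Z_j$. Separating pairs of distinct and of equal terminals, we obtain for Hermitian $Z$
\[
\sum_jp_j\ip{\widehat Z_j}Z^2\le\Big(\|\sigma\|+\frac{D^2}s\Big)\|Z\|_F^2\le\Big(\|\sigma\|+\frac1n\Big)\|Z\|_F^2.
\]
We apply the second inequality of Lemma~\ref{lem:cs} to the distribution $(p_j)$ and use $\|\beta_j\|_F^2\le p_j\|\beta_j\|$. This yields
\begin{equation}\label{eq:upper}
\|\chi\|_F^2\le\Big(\|\sigma\|+\frac1n\Big)\sum_j\|\beta_j\|.
\end{equation}

\emph{Step 3: an almost invariant event.} Measure $Q_1,\dots,Q_{2m}$ in the state $\rho\otimes\rho$. The outcomes $e_i\in\{0,1\}$ are exchangeable. Let $q_0$ and $q_1$ be their averages over blocks $0$ and $1$. Swapping $i$ with $m+i$ at random shows that $q_0-q_1$ has the law of $\frac1m\sum_i\pm(e_i-e_{m+i})$ with independent signs. By Hoeffding's inequality,
\[
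\Pr(q_0-q_1\ge\eta)\le e^{-m\eta^2/2}\le n^{-3}.
\]
Divide $[1/8,1/4]$ into $\nu$ intervals of length $\eta$. Since $P(1/4)\ge n^{-2}$, one of them, say $[\vartheta,\vartheta+\eta]$, satisfies $P(\vartheta+\eta)\ge n^{-2/\nu}P(\vartheta)\ge0.998\,P(\vartheta)$. Therefore
\begin{equation}\label{eq:folner}
\Pr(q_0\ge\vartheta,\ q_1\ge\vartheta)\ge P(\vartheta+\eta)-n^{-3}\ge0.995\,P(\vartheta).
\end{equation}

\emph{Step 4: the lower bound.} Let $\mathbb T=\cT\otimes\cT$, with the inner product defined by $\tau\otimes\tau$. Let $G$ be the spectral projection of $\bar Q$ for $[\vartheta,1]$. By \eqref{eq:T}, the left side of \eqref{eq:folner} equals $(G,\mathbb TG)$. By \eqref{eq:kms}, we have $(G,G)\le P(\vartheta)$. As $t$ is even, Jensen's inequality for the spectral measure of $\mathbb T$ gives
\[
(G,\mathbb T^tG)\ge\frac{(G,\mathbb TG)^t}{(G,G)^{t-1}}\ge0.995^t\,P(\vartheta)\ge n^{-1/4}P(1/4).
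\]
The form $(Y,\mathbb T^tZ)$ is nonnegative for $Y,Z\succeq0$, and $\bar Q\succeq G/8$. Moreover, $\mathbb TQ_i$ does not depend on $i\le m$, by \eqref{eq:T} and permutation invariance. Hence
\begin{equation}\label{eq:lower}
(Q_1,\mathbb T^tQ_1)=(\bar Q,\mathbb T^t\bar Q)\ge\tfrac1{64}\,n^{-1/4}P(1/4).
\end{equation}
Finally, expand $Q=\sum A_{kl}Z_k\otimes Z_l$ and $\chi=\sum B_{kl}Z_k\otimes Z_l$. For Hermitian $Y,Z$,
\[
|\tr(Q(Y\otimes Z))|^2\le\tr(Q(Y^2\otimes I))\,\tr(Q(I\otimes Z^2))\le\lambda^2\|Y\|_F^2\|Z\|_F^2,
\]
so that $\|A\|\le\lambda$. By \eqref{eq:chi}, the left side of \eqref{eq:lower} equals
\[
\sum_{k,k',l,l'}A_{kk'}A_{ll'}B_{kl}B_{k'l'}=\ip B{ABA^T}\le\lambda^2\|\chi\|_F^2.
\]
Together with \eqref{eq:upper}, this proves the lemma.
\end{proof}

\section{A moment inequality}\label{sec:moments}

\subsection{Ball functionals}

For the uniform distribution on $n$ orthonormal vectors, $\|M_1\|=\|M_3\|_F^2=1/n$. A quadratic reweighting of this distribution isolates a single vector. The next proposition shows that a trace of this behavior survives for pseudo-moments.

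\begin{proposition}\label{prop:core}
There is an absolute constant $\gamma_0>0$ with the following property. Let $\cL$ be a ball functional on $\R^N$ with $N\le n^2$, and let $K\ge2$. Suppose that
\[
\|M_1\|\le\frac Kn,\qquad\|M_3\|_F^2\ge\frac1{Kn},
\]
and that
\begin{equation}\label{eq:flat}
\|\cL(g^2xx^T)\|_F\le Kn^{-1/2}\cL(g^2)\quad\text{for all $g$ of degree at most $2$ in $x$.}
\end{equation}
Then $K\ge n^{\gamma_0/\log\log n}$.
\end{proposition}

We assume these hypotheses throughout the subsection. Put $E=\R^N\otimes\R^N$ and $y=x\otimes x$. Let $u=\cL(y\otimes y\otimes y)$, which is a symmetric tensor of order three over $E$, and let $U\colon E\to E\otimes E$ be its unfolding. Lemmas~\ref{lem:cs} and \ref{lem:ball} give the first two of the estimates
\begin{equation}\label{eq:u}
\frac1{Kn}\le\|u\|_F^2\le\frac Kn,\qquad\|U\|\le\frac Kn,\qquad\|u\|_\sigma\le K^2n^{-3/2}.
\end{equation}
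For the third, let $X,Y\in E$ be unit vectors. Applying \eqref{eq:flat} to $g=\ip Yy$ gives $|u(X,Y,Y)|\le K^2n^{-3/2}$. This suffices, because $u(X,\cdot,\cdot)$ is a symmetric matrix.

We first find a change of scale which turns $U$ into an isometry.

\begin{lemma}\label{lem:h}
There are $\Lambda\gtrsim n^{-5/2}$ and a matrix $h\succeq0$ on $E$ such that
\[
U^T(h\otimes h)U=\Lambda h,\qquad\|h\|_F=1,\qquad\|h\|\lesssim n^{-1/2},\qquad\tr h\lesssim n^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $h$ maximize $f(h)=\ip u{h^{\otimes3}u}$ subject to $h\succeq0$ and $\|h\|_F=1$, and let $\Lambda$ be the maximum. The matrix $G=U^T(h\otimes h)U$ is positive semidefinite and $\ip Gh=\Lambda$. The derivative of $f(h+\varepsilon G)/\|h+\varepsilon G\|_F^3$ at $\varepsilon=0$ equals $3(\|G\|_F^2-\Lambda^2)$, and it cannot be positive. Equality in the Cauchy--Schwarz inequality forces $G=\Lambda h$.

Let $\delta=1/(4Kn)$ and let $\Pi$ be the spectral projection of $M_2$ for eigenvalues at least $\delta$. Its rank is at most $1/\delta$. By Lemma~\ref{lem:cs}, applying $I-\Pi$ in one mode of $u$ leaves a tensor of squared Frobenius norm at most $\delta$. Hence $f(\Pi)\ge\|u\|_F^2-3\delta\ge\delta$, and so $\Lambda\ge\delta^{5/2}$.

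For a unit vector $X$, the matrix $A=u(X,\cdot,\cdot)$ satisfies
\[
\Lambda\ip X{hX}=\tr(AhAh)\le\|A\|^2\|h\|_F^2\lesssim n^{-3}.
\]
Thus $\|h\|\lesssim n^{-1/2}$. Finally, $\Lambda\tr h\le\|h\|^2\|u\|_F^2\lesssim n^{-2}$.
\end{proof}

Let $H$ be the range of $h$, so that $\dim H\le n^4$. By Lemma~\ref{lem:h}, the identity
\begin{equation}\label{eq:V}
Vh^{1/2}=\Lambda^{-1/2}(h^{1/2}\otimes h^{1/2})U
\end{equation}
on $E$ defines an isometry $V\colon H\to H\otimes H$. Its range consists of symmetric tensors. Hence the two partial traces of $V\xi V^T$ agree, and we call this channel $\cN(\xi)$. The symmetric unit vector $\psi=\Lambda^{-1/2}(h^{1/2})^{\otimes3}u$ has one-site marginal $\sigma=h^2$ and two-site marginal
\[
\omega_0=V\sigma V^T=\Lambda^{-1}(h^{1/2})^{\otimes2}\,UhU^T\,(h^{1/2})^{\otimes2}.
\]
In particular, $\cN(\sigma)=\sigma$. Note also that $\|\sigma\|\lesssim1/n$.

\begin{lemma}\label{lem:channel}
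\leavevmode
\begin{enumerate}
\item[(i)] If $\xi_j\succeq0$ are Hermitian and $\sum_j\xi_j=\sigma$, then $\sum_j\|\cN(\xi_j)\|\lesssim1/n$.
\item[(ii)] If $0\preceq G\preceq I$ on $H\otimes H$, then $\tr(G\omega_0)^2\lesssim n\,\tr(G(\sigma\otimes\sigma))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $X,\zeta\in H$ with $|X|=1$. By \eqref{eq:V} and \eqref{eq:u},
\[
\ip X{\cN(\zeta\zeta^T)X}=\Lambda^{-1}\big|h^{1/2}u(h^{1/2}X,\cdot,h^{-1/2}\zeta)\big|^2\lesssim n^{5/2-1-3}\,|h^{-1/2}\zeta|^2.
\]
Hence $\|\cN(\xi)\|\lesssim n^{-3/2}\tr(h^{-1}\xi)$ for real $\xi\succeq0$. This extends to Hermitian $\xi\succeq0$, since $\xi\preceq2\operatorname{Re}\xi$. Summing over $j$ gives the bound $n^{-3/2}\tr h\lesssim1/n$.

(ii) By the Cauchy--Schwarz inequality,
\[
\tr(G\omega_0)^2\le\Lambda^{-2}\|UhU^T\|_F^2\;\big\|(h^{1/2})^{\otimes2}G(h^{1/2})^{\otimes2}\big\|_F^2.
\]
Here $\Lambda^{-2}\|UhU^T\|_F^2\le\Lambda^{-2}\|U\|^4\lesssim n$. As in \eqref{eq:kms}, the last factor is at most $\tr(G^2(\sigma\otimes\sigma))$, and $G^2\preceq G$.
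\end{proof}

The next lemma uses the symmetry of $u$ in all six factors $x$, and not only in the three factors $y$. It shows that two copies remain concentrated on a subspace of dimension not much larger than $n$.

\begin{lemma}\label{lem:link}
For $\ell\ge1$, the state $\omega_\ell=(\cN^\ell\otimes\cN^\ell)(\omega_0)$ satisfies
\[
\tr\omega_\ell^{1/2}\le K^{O(\ell)}\sqrt n.
\]
\end{lemma}

\begin{proof}
Apply $V$ to the first factor of $\psi$, then to one of the two outputs, and so on, $\ell$ times in all. Do the same with the second factor. Regard the resulting vector as a matrix $\Psi$ whose rows are indexed by the two final outputs and whose columns are indexed by the other $r=2\ell+1$ factors. Then $\omega_\ell=\Psi\Psi^T$, so that $\tr\omega_\ell^{1/2}=\|\Psi\|_*$.

Take independent copies $x_1,\dots,x_r$ of the variables and put $y_j=x_j\otimes x_j$. Define
\[
w=\prod_{j<r}\ip{x_j}{x_{j+1}},\qquad p=w\;y_1\otimes y_r,\qquad q=w\;y_1\otimes y_2\otimes\cdots\otimes y_r.
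\]
We have $UY=\cL(\ip yY\,y\otimes y)$ and $\prod_{j<r}\ip{y_j}{y_{j+1}}=w^2$. Repeated use of \eqref{eq:V} therefore gives
\[
\Psi=\Lambda^{-r/2}\,(h^{1/2})^{\otimes2}\;\cL^{\otimes r}(pq^T)\;(h^{1/2})^{\otimes r}.
\]
The entries of $p$ and $q$ have degree at most four in each $x_j$, so Lemma~\ref{lem:cs} applies. For $\deg g\le2$ we have $0\le\cL(g^2|x|^4)\le\cL(g^2)$, and this order between quadratic forms passes to Kronecker products. Thus both $\cL^{\otimes r}(|p|^2)$ and $\cL^{\otimes r}(|q|^2)$ are at most
\[
\cL^{\otimes r}(w^2)=\cL(y)^TM_2^{\,r-2}\cL(y)\le\|M_1\|_F^2\,\|M_2\|^{r-2}\le(K/n)^{r-1}.
\]
We conclude that
\[
\|\Psi\|_*\le\Lambda^{-r/2}\|h\|^{(r+2)/2}(K/n)^{r-1}\le K^{O(r)}\,n^{\frac{5r}4-\frac{r+2}4-(r-1)}=K^{O(r)}\sqrt n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
Take $m$ from Section~\ref{sec:states} and let $\ell$ be minimal with $2^{\ell-1}\ge3m$. Then $\ell=O(\log\log n)$. Define a channel $\cB$ from $H$ to $H^{\otimes3m}$ as follows. Apply $V$ along a binary tree of depth $\ell-1$, permute the leaves uniformly at random, keep $3m$ of them, and apply $\cN$ to each of these. Every one-site marginal of $\cB$ equals $\cN^\ell$. The state $\rho=\cB(\sigma)$ is real and permutation invariant, with one-site marginal $\sigma$.

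Put $R=(\tr\omega_\ell^{1/2})^2\le K^{O(\ell)}n$, and let $Q$ be the spectral projection of $\omega_\ell$ for eigenvalues at least $1/(4R)$. The other eigenvalues sum to at most $(4R)^{-1/2}\tr\omega_\ell^{1/2}=1/2$, so $\tr(Q\omega_\ell)\ge1/2$. Since $Q\preceq4R\,\omega_\ell$, both partial traces of $Q$ have norm at most $\lambda=4R\|\sigma\|\le K^{O(\ell)}$.

In the state $(\cB\otimes\cB)(\omega_0)$, the average $\bar Q$ has mean at least $1/2$. Hence $\bar Q\ge1/4$ with probability at least $1/3$. Apply Lemma~\ref{lem:channel}(ii) to the image of this event under the adjoint of $\cB\otimes\cB$. It shows that $P(1/4)\gtrsim1/n$ in the state $\rho\otimes\rho$. If $P(1/4)<n^{-2}$, then $n\lesssim1$ and we are done.

Otherwise, Lemma~\ref{lem:measure} provides a measurement of the sites $2,\dots,3m$. Before the last application of $\cN$, site $1$ has marginal $\sigma$. Its conditional states are therefore $\beta_j=\cN(\xi_j)$ with $\xi_j\succeq0$ and $\sum_j\xi_j=\sigma$. By Lemma~\ref{lem:channel}(i),
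\[
\frac1n\lesssim P(1/4)\le K^{O(\ell)}\,n^{1/4}\cdot\frac1n\cdot\frac1n.
\]
Thus $n^{3/4}\le K^{O(\log\log n)}$, as claimed.
\end{proof}

\subsection{Bilinear maps}

In our applications, $x$ is a bilinear function of $b$ and $c$. The sixth moment is then large as soon as $\cL(|x|^2)$ is much larger than it would be for independent $b$ and $c$.

\begin{proposition}\label{prop:bilinear}
There is an absolute constant $\gamma_1>0$ with the following property. Let $\cL$ be a pair functional, let $S\in\R^{N\times n^2}$ with $N\le n^2$, and let $K\ge2$. Put
\[
x=S(b\otimes c),\qquad B_1=\cL(bb^T)+I/n,\qquad B_2=\cL(cc^T)+I/n.
\]
Suppose that
\begin{enumerate}
\item[(a)] $\cL$ induces a ball functional in $x$,
\item[(b)] this functional satisfies \eqref{eq:flat},
\item[(c)] $\tr\big(S(B_1\otimes B_2)S^T\big)\le K/n$,
\item[(d)] $\cL(|x|^2)\ge1/K$.
\end{enumerate}
Then $K\ge n^{\gamma_1/\log\log n}$.
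\end{proposition}

\begin{proof}
By (b) with $g=1$, we have $\|M_1\|_F^2\le K^2/n$. The eigenvalues of $M_1$ above $2K^3/n$ therefore sum to at most $1/(2K)$. Projecting $x$ onto the remaining eigenspaces preserves (a), (b) and (c). We may thus assume that $\|M_1\|\le2K^3/n$ and $\cL(|x|^2)\ge1/(2K)$.

Let $\Gamma=\cL(x(b\otimes c)^T)$. Then $\ip S\Gamma=\cL(|x|^2)$, and $\|\Gamma\|_F^2\le2K^3/n$ by Lemma~\ref{lem:cs}. Put $\kappa=32K^6$. Let $\Pi_i$ be the spectral projection of $B_i$ for eigenvalues at most $\kappa/n$, and let $\Pi=\Pi_1\otimes\Pi_2$. The eigenvalues of $B_1\otimes B_2$ are at least $n^{-2}$, and they are at least $\kappa n^{-2}$ on the kernel of $\Pi$. Hence (c) gives
\[
\|S\|_F^2\le Kn,\qquad\|S(I-\Pi)\|_F^2\le Kn/\kappa.
\]
It follows that $|\ip{S(I-\Pi)}\Gamma|\le1/(4K)$. Therefore $\ip S{\Gamma\Pi}\ge1/(4K)$ and $\|\Gamma\Pi\|_F^2\gtrsim1/n$.

Take two independent copies of the variables, abbreviate $\cL^{\otimes2}(f)$ by $[f]$, and put
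\[
\alpha=\ip x{x'},\qquad\alpha_1=\ip{\Pi_1b}{\Pi_1b'},\qquad\alpha_2=\ip{\Pi_2c}{\Pi_2c'}.
\]
Lemma~\ref{lem:ball} applies to $x$, $\Pi_1b$ and $\Pi_2c$. It shows that $[\alpha^2]$, $[\alpha_1^4]$ and $[\alpha_2^2]$ are all $\lesssim1/n$. On the other hand, $[\alpha\alpha_1\alpha_2]=\|\Gamma\Pi\|_F^2\gtrsim1/n$. The Cauchy--Schwarz inequalities
\[
[\alpha\alpha_1\alpha_2]^2\le[\alpha^2\alpha_1^2][\alpha_2^2],\qquad[\alpha^2\alpha_1^2]^2\le[\alpha^4][\alpha_1^4],\qquad[\alpha^4]^2\le[\alpha^2][\alpha^6]
\]
now give $\|M_3\|_F^2=[\alpha^6]\gtrsim1/n$. Proposition~\ref{prop:core} applies with a fixed power of $K$ in place of $K$.
\end{proof}

\section{The tensor $\theta_4$-norm}\label{sec:sphere}

\subsection{Third-order tensors}

We begin with a bound in which the first dimension is arbitrary.

\begin{proposition}\label{prop:three}
For every $T\in\R^{N\times n\times n}$ and every pair functional $\cL$,
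\[
\cL\big(|T(\cdot,b,c)|^2\big)\le n^{1-\gamma_1/\log\log n}\,\|T\|_\sigma^2.
\]
\end{proposition}

\begin{proof}
We may assume that $\|T\|_\sigma=1$. After an orthogonal change of the first coordinates, we may also assume that $N\le n^2$. Let $S$ be the first unfolding of $T/\sqrt n$ and let $x=S(b\otimes c)$.

For a unit vector $a$, the matrix $T(a,\cdot,\cdot)$ has operator norm at most $1$, and hence Frobenius norm at most $\sqrt n$. So $\|S\|\le1$ and $|b|^2|c|^2-|x|^2$ is a sum of squares of bilinear forms. This gives condition (a) of Proposition~\ref{prop:bilinear}. By Lemma~\ref{lem:matrix}, the positive semidefinite matrix $\cL(g^2xx^T)$ has norm at most $\cL(g^2)/n$. Its trace is at most $\cL(g^2)$, which gives (b). Finally, $|S(b\otimes c)|^2\le1/n$ for all unit vectors, and $\tr B_1=\tr B_2=2$. Diagonalizing $B_1$ and $B_2$ gives (c) for $K\ge4$.

If $\cL(|x|^2)>0$, we apply Proposition~\ref{prop:bilinear} with $K=\max\{4,1/\cL(|x|^2)\}$ and obtain the claim.
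\end{proof}

\subsection{General $d$th-order tensors}

It remains to obtain pair functionals from a point of the theta body.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two left inequalities hold because $\TB_4(J_d)$ contains the nuclear norm ball. The two right inequalities are dual to each other. It therefore suffices to bound $L(\ip TX)$, where $\|T\|_\sigma=1$ and $L$ is a functional as in Section~\ref{sec:theta} with $k=4$.

Substitute $X=a\otimes b\otimes c\otimes w$, where $w=z^4\otimes\cdots\otimes z^d$, and $w=1$ if $d=3$. Modulo the minors, the indices of a monomial can be sorted in each mode separately. This is the normal form given by the Gr\"obner basis of \cite{RS}. Thus the substitution identifies forms of degree $8$ in $X$, modulo the minors, with forms of degree $8$ in each of the $d$ vectors. In particular, $L$ is defined on the latter, and it is nonnegative on squares of forms of degree $4$ in each vector.

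For each of the $n^{d-3}$ coordinates $w_i$ and each form $f(b,c)$ of bidegree $(8,8)$, put
\[
\cL_i(f)=L\big(f\,|a|^8w_i^2|w|^6\big),\qquad p_i=\cL_i(|b|^8|c|^8).
\]
Then $p_i\ge0$ and $\sum_ip_i=L(\|X\|_F^8)=1$. Extend $\cL_i$ to bihomogeneous forms of lower bidegree as follows. If one of the two degrees is odd, the value is zero. Otherwise, multiply by the appropriate powers of $|b|^2$ and $|c|^2$. Splitting a polynomial into its four parity components and homogenizing each of them shows that the extension is nonnegative on squares. So $\cL_i/p_i$ is a pair functional whenever $p_i>0$.

Let $T_i$ be the third-order slice of $T$ with index $i$, so that $\|T_i\|_\sigma\le1$. We have $\ip TX=\sum_it_i$ with $t_i=T_i(a,b,c)w_i$. Lagrange's identity and Proposition~\ref{prop:three} give
\[
L(t_i)^2\le L(t_i^2)=L\big(t_i^2\|X\|_F^6\big)\le\cL_i\big(|T_i(\cdot,b,c)|^2\big)\le p_i\,n^{1-\gamma_1/\log\log n}.
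\]
The last step also holds for $p_i=0$, since $n|b|^2|c|^2-|T_i(\cdot,b,c)|^2$ is a sum of squares. As $\sum_i\sqrt{p_i}\le n^{(d-3)/2}$, the theorem follows with $\gamma=\gamma_1/2$.
\end{proof}

\section{The Boolean cube}\label{sec:cube}

On the cube, the matrix case controls only directions with bounded entries. This is enough when the entries of $x$ are bounded as well, which we arrange by discarding a few coordinates.

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
Put $\gamma=\gamma_1/11$ and $F=n^{\gamma/\log\log n}$. Suppose that $\opt(T)\le F/\sqrt n$, while $\cL(T(a,b,c))\ge1/F$ for a feasible $\cL$. Then $\cL$ induces a pair functional in the variables $b/\sqrt n$ and $c/\sqrt n$. Let $B_1,B_2$ be the corresponding matrices from Proposition~\ref{prop:bilinear}, and let $v=T(\cdot,b,c)$. For $z\in[-1,1]^n$ and $g$ of bidegree at most $(2,2)$, Lemma~\ref{lem:matrixcube} gives
\begin{equation}\label{eq:dense}
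\cL\big(g^2\ip zv^2\big)\le\frac{4F^2}n\,\cL(g^2).
\end{equation}
Averaging over random signs $z$ yields $\cL(|v|^2)\le4F^2/n$.

Let $b',c'$ be independent centered Gaussian vectors with covariances $nB_1$ and $nB_2$. Their coordinates have variance $2$. Put
\[
\delta_i=\sum_{j,k}|T_{ijk}|,\qquad s_i^2=\E\,T(e_i,b',c')^2.
\]
Conditioning on $c'$ shows that $\E\,T(e_i,b',c')^4\le9s_i^4$. By H\"older's inequality, $s_i\le3\,\E|T(e_i,b',c')|$. Hence, for large $n$,
\[
\sum_is_i\le3\opt(T)\,\E\|b'\|_\infty\,\E\|c'\|_\infty\le12\ln(2n)\opt(T)\le F^2/\sqrt n.
\]
Let $\kappa=32F^4$ and let $\mathcal I$ be the set of indices with $\delta_i\le\kappa/n$ and $s_i\le\kappa F^2n^{-3/2}$. At most $2n/\kappa$ indices lie outside $\mathcal I$. By the Cauchy--Schwarz inequality, they contribute at most
\[
(2n/\kappa)^{1/2}\,\cL(|v|^2)^{1/2}\le\frac1{2F}
\]
to $\cL(T(a,b,c))=\sum_i\cL(a_iv_i)$. The same inequality then gives $\cL(|v_{\mathcal I}|^2)\ge1/(4F^2n)$.

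We verify the conditions of Proposition~\ref{prop:bilinear} for $x=\sqrt n\,v_{\mathcal I}/\kappa$ and $K=4F^2\kappa^2$. Condition (d) has just been shown. The left side of (c) equals $n\kappa^{-2}\sum_{i\in\mathcal I}s_i^2\le F^4/n$.

For (a), write $v_i=\sum_e\mu_e\phi_e$ with weights $\mu_e\ge0$ and signed monomials $\phi_e=\pm b_jc_k$. On the cube,
\[
\delta_i^2-v_i^2=\tfrac12\sum_{e,f}\mu_e\mu_f(\phi_e-\phi_f)^2.
\]
So each $1/n-x_i^2$ is a sum of squares of polynomials of bidegree at most $(1,1)$, and (a) follows.

For (b), let $\Sigma=\cL(g^2xx^T)\succeq0$. By the last identity, its diagonal entries are at most $\cL(g^2)/n$. By \eqref{eq:dense} and positivity, $\|\Sigma\|_{\infty\to1}\le4F^2\kappa^{-2}\cL(g^2)\le\cL(g^2)$. We apply \eqref{eq:groth} to $\Sigma$ and its own Gram vectors and obtain $\|\Sigma\|_F^2\le2\cL(g^2)^2/n$.

Proposition~\ref{prop:bilinear} now gives $F^{11}\le K=2^{12}F^{10}$, which is false for large $n$.
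\end{proof}

\section{Computational Complexity}\label{sec:complexity}

For fixed $d$, all relaxations above are semidefinite programs of size polynomial in $n$. Their moment variables are bounded by one. After reduction modulo the ideal, the uniform measure on the underlying product of spheres or cube provides an explicit strictly feasible rational point. The ellipsoid method therefore solves them to any prescribed accuracy in polynomial time.

\begin{corollary}
There is an absolute constant $\gamma>0$ such that, with $\varepsilon=\gamma/\log\log n$ and $n$ large, the following tasks can be performed in deterministic polynomial time.
\begin{enumerate}
\item[(i)] For fixed $d\ge3$, approximate the spectral norm and the nuclear norm of a real order-$d$ tensor within $n^{d/2-1-\varepsilon}$.
\item[(ii)] For $M\succeq0$ on $\mathbb C^n\otimes\mathbb C^n$, approximate the maximum of $\ip{b\otimes c}{M(b\otimes c)}$ over unit vectors $b,c$ within $n^{1-\varepsilon}$.
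\item[(iii)] For a system of linear equations modulo two in $n$ variables, with three variables per equation, distinguish an optimum of at least $\frac12+n^{-\varepsilon}$ from one of at most $\frac12+n^{-1/2+\varepsilon}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Constant factors are absorbed by decreasing $\gamma$. Part (i) is Theorem~\ref{thm:main}. For (ii), regard $(b,c)\mapsto M^{1/2}(b\otimes c)$ as a real bilinear map on $\R^{2n}\times\R^{2n}$ and maximize the left side of Proposition~\ref{prop:three} over pair functionals. For (iii), represent the system by a symmetric tensor $T$ which vanishes on repeated indices. The decoupling inequality $\frac29\opt(T)\le\max_aT(a,a,a)\le\opt(T)$, see \cite{KN,HKPT}, reduces the claim to Theorem~\ref{thm:cube}.
\end{proof}

\begin{remark}
The algorithms return values and certificates. We do not claim a polynomial time procedure for finding the corresponding vectors. Theorem~\ref{thm:cube} concerns systems with a large advantage, and it does not improve the ratio of \cite{KN} on all instances. Finally, the gain is $n^{o(1)}$, and it remains open whether a fixed power of $n$ can be gained. The factor $\log\log n$ enters only as the depth of the tree to which Lemma~\ref{lem:link} is applied.
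\end{remark}

\appendix
\section{States and channels}\label{app}

A \emph{state} is a positive semidefinite matrix of trace one. The factors of a tensor product are called \emph{sites}, and the \emph{marginals} of a state are its partial traces. A \emph{channel} is a map $\xi\mapsto\sum_kA_k\xi A_k^*$ with $\sum_kA_k^*A_k=I$. The adjoint of a channel fixes the identity, preserves the semidefinite order and does not increase the operator norm. Compositions, mixtures and tensor products of channels are channels. All channels in this article have real matrices $A_k$, and they are extended linearly to complex matrices.

A \emph{measurement} is a finite family of Hermitian matrices $F_j\succeq0$ with $\sum_jF_j=I$. In the state $\rho$, the outcome $j$ has probability $\tr(F_j\rho)$. Measuring a Hermitian matrix means using its spectral projections, with the eigenvalues as outcomes. A channel followed by a measurement is again a measurement. If the second factor of a bipartite state $\rho$ is measured, the \emph{conditional states} of the first factor are $\beta_j=\tr_2(\rho(I\otimes F_j))\succeq0$. We do not normalize them, so that they sum to the first marginal of $\rho$.

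\begin{thebibliography}{99}
\bibitem{Be} S.~Beigi. A new quantum data processing inequality. \emph{J. Math. Phys.}, 54, 2013.
\bibitem{BGGLT} V.~Bhattiprolu, M.~Ghosh, V.~Guruswami, E.~Lee, and M.~Tulsiani. Weak decoupling, polynomial folds, and approximate optimization over the sphere. In \emph{FOCS}, 2017. arXiv:1611.05998.
\bibitem{BGL} V.~Bhattiprolu, V.~Guruswami, and E.~Lee. Sum-of-squares certificates for maxima of random tensors on the sphere. In \emph{APPROX/RANDOM}, 2017.
\bibitem{CKMR} M.~Christandl, R.~K\"onig, G.~Mitchison, and R.~Renner. One-and-a-half quantum de Finetti theorems. \emph{Comm. Math. Phys.}, 273, 2007.
\bibitem{CS} E.~Croot and O.~Sisask. A probabilistic technique for finding almost-periods of convolutions. \emph{Geom. Funct. Anal.}, 20, 2010.
\bibitem{FL} S.~Friedland and L.-H. Lim. Nuclear norm of higher-order tensors. arXiv:1410.6072.
\bibitem{GPT} J.~Gouveia, P.~A. Parrilo, and R.~R. Thomas. Theta bodies for polynomial ideals. \emph{SIAM J. Optim.}, 20, 2010.
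\bibitem{Go} W.~T. Gowers. A new proof of Szemer\'edi's theorem for arithmetic progressions of length four. \emph{Geom. Funct. Anal.}, 8, 1998.
\bibitem{HV} J.~H\aa stad and S.~Venkatesh. On the advantage over a random assignment. \emph{Random Structures Algorithms}, 25, 2004.
\bibitem{HHJL} S.~He, H.~Hu, B.~Jiang, and Z.~Li. Approximating tensor norms via sphere covering: bridging the gap between primal and dual. arXiv:2302.14219.
\bibitem{HLZ} S.~He, Z.~Li, and S.~Zhang. Approximation algorithms for homogeneous polynomial optimization with quadratic constraints. \emph{Math. Program.}, 125, 2010.
\bibitem{HL} C.~J. Hillar and L.-H. Lim. Most tensor problems are NP-hard. \emph{J. ACM}, 60, 2013.
\bibitem{HT} S.~B. Hopkins and S.~Tiegel. Algorithms with polynomially-improved approximation factors for the $2\to q$ norm, and applications. arXiv:2605.25303.
\bibitem{HKPT} J.-T. Hsieh, P.~K. Kothari, L.~Pesenti, and L.~Trevisan. New SDP roundings and certifiable approximation for cubic optimization. arXiv:2310.00393.
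\bibitem{JWX} F.~G. Jeronimo, P.~Wu, and H.~Xu. An argmax principle for sum-of-squares relaxations on the sphere. arXiv:2608.02594.
\bibitem{KS} H.~Kesten and B.~P. Stigum. Additional limit theorems for indecomposable multidimensional Galton--Watson processes. \emph{Ann. Math. Statist.}, 37, 1966.
\bibitem{KN} S.~Khot and A.~Naor. Linear equations modulo 2 and the $L_1$ diameter of convex bodies. \emph{SIAM J. Comput.}, 38, 2008.
\bibitem{LW} K.~Li and A.~Winter. Squashed entanglement, $k$-extendibility, quantum Markov chains, and recovery maps. \emph{Found. Phys.}, 48, 2018.
\bibitem{Pe} D.~Petz. Sufficiency of channels over von Neumann algebras. \emph{Quart. J. Math.}, 39, 1988.
\bibitem{Pi} G.~Pisier. Grothendieck's theorem, past and present. \emph{Bull. Amer. Math. Soc.}, 49, 2012.
\bibitem{RS} H.~Rauhut and \v Z.~Stojanac. Tensor theta norms and low rank recovery. arXiv:1505.05175.
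\bibitem{So} A.~M.-C. So. Deterministic approximation algorithms for sphere constrained homogeneous polynomial optimization problems. \emph{Math. Program.}, 129, 2011.
\end{thebibliography}

\end{document}
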